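\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Volume and mutation]{Volume determines generically twisted links up to mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

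\begin{abstract}
Ruberman showed that mutant hyperbolic links have the same volume. We prove a converse for generic links. Among the hyperbolic links with at most $t$ twist regions and at most $N$ crossings, all but a proportion $O(N^{-1+\epsilon})$ are determined by their volume up to mutation and mirror image. It follows that Millichap's count of pretzel knots with a common volume is generically exact in this class, and that his factorial growth rate is generically optimal there, including the constant in the exponent. The proof recovers the cycles of the Tait graph from the volume function, using circle packings and ideal polyhedra. Accidental coincidences of volume are controlled by the theorems of Pila--Wilkie and Ax.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the work of J\o rgensen and Thurston \cite{Th}, volume determines a hyperbolic $3$-manifold up to finitely many possibilities. The number $N(v)$ of manifolds of volume $v$ can nevertheless be very large. Hodgson and Masai \cite{HM} found exponentially many link complements with a common volume. Millichap \cite{Mi} found $(t-1)!/2$ knots with a common volume of at most $2t\voct$, for every odd $t\geq5$, where $\voct$ is the volume of the regular ideal octahedron. His knots are obtained by permuting the $t$ columns of a pretzel knot. They have equal volumes because mutation along a Conway sphere preserves volume, by a theorem of Ruberman \cite{Ru}.

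This suggests asking how much of the failure of volume to distinguish knots is due to mutation. Some of it is not. The knot $5_2$ and the $(-2,3,7)$ pretzel knot have the same volume, and Stoimenow and Tanaka \cite{ST} give non-mutant knots that share both their volume and their polynomial invariants. We show that such examples are rare once the number of twist regions is fixed.

Earlier results in this direction study the Dehn fillings of a fixed manifold. Hodgson and Masai \cite{HM} found infinite sequences of fillings of small manifolds that are determined by their volumes. Agol and Jeon \cite{AJ} proved rigidity theorems for fillings under hypotheses on the cusp shapes. Jeon and Oh \cite{JO} used the Pila--Wilkie theorem to bound the number of fillings of a one-cusped manifold with a given volume. On the side of diagrams, Millichap and Trapp \cite{MT} showed that flat fully augmented links are determined by their complements. The closest analogue of our result concerns a different invariant: Greene \cite{Gr} proved that Heegaard Floer homology of the branched double cover classifies alternating links up to mutation.

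Throughout, links are unoriented and \emph{are identified with their mirror images}. Two links are \emph{mutants} if they are related by a finite, possibly empty, sequence of mutations. Let $\LL_t(N)$ be the set of hyperbolic links in $S^3$ that have a diagram with at most $t$ twist regions and at most $N$ crossings. The diagram need not be alternating. Our main theorem is the following.

\begin{thm}
\label{thm:main}
Fix $t\geq2$ and $\epsilon>0$. The number of links in $\LL_t(N)$, and the number of knots, both have order $N^t$. All but $O(N^{t-1+\epsilon})$ links $K\in\LL_t(N)$ have the following property: a link $K'\in\LL_t(N)$ has the same volume as $K$ if and only if it is a mutant of $K$.
\end{thm}

We draw two consequences. There is a single set of links, of density one for every $t$, on which volume is a complete invariant of mutation type (Corollary \ref{cor:generic}). Also, for odd $t$, almost every pretzel knot with $t$ positive odd columns has exactly the $(t-1)!/2$ companions found by Millichap in $\LL_t(N)$, counting itself, and no generic link has a faster growth rate in terms of volume (Corollary \ref{cor:pretzel}). These results compare links within the stated classes, so they do not give upper bounds for $N(v)$ itself.

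Theorem \ref{thm:main} rests on two further theorems. A \emph{template} $\Gamma$ is a link diagram with $t$ empty boxes. Putting $c_j$ half twists into the $j$th box gives a link $K_\Gamma(c)$. Suppose that $\Gamma$ is \emph{reduced}, which amounts to being prime and twist-reduced. When all $|c_j|$ are large, the volume of $K_\Gamma(c)$ is then given by a function $V_\Gamma(c)$ that is analytic in $1/c_1,\dots,1/c_t$. The first theorem says that this function remembers the template. Here templates are called \emph{equivalent} if their Tait graphs have the same cycles and corresponding boxes point the same way; see Definition \ref{def:equiv}.

\begin{thm}
\label{thm:function}
Let $\Gamma$ and $\Gamma'$ be reduced templates with $t$ boxes. Suppose there are rational numbers $p_j\neq0$ and $q_j$ such that
\begin{equation}
\label{eq:identity}
V_\Gamma(c_1,\dots,c_t)=V_{\Gamma'}(p_1c_1+q_1,\dots,p_tc_t+q_t)
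\end{equation}
for all real $c$ with all $|c_j|$ large. Then all $q_j=0$, we have $p_1=\dots=p_t=\pm1$, and the templates are equivalent. In particular, $K_\Gamma(c)$ and $K_{\Gamma'}(c)$ are mutants for every $c\in\ZZ^t$.
\end{thm}

The second says that almost all coincidences of volume come from such identities.

\begin{thm}
\label{thm:count}
Let $\Gamma$ and $\Gamma'$ be reduced templates with $t$ boxes, and let $\epsilon>0$. For every $N$ there is a set $\mathcal E\subset\ZZ^t$ of size $O(N^{t-1+\epsilon})$ with the following property. If $c,c'\in[-N,N]^t$ are integer vectors outside $\mathcal E$, then $K_\Gamma(c)$ and $K_{\Gamma'}(c')$ are hyperbolic. If their volumes agree, then after renumbering the boxes of $\Gamma'$ there is an identity \eqref{eq:identity} for which $c'_j=p_jc_j+q_j$ for all $j$.
\end{thm}

To prove Theorem \ref{thm:function}, we extract from $V_\Gamma$ the edge lengths of a hyperbolic polyhedron as functions of its dihedral angles, when these angles are near zero. We continue these functions analytically to large angles. They blow up along hyperplanes, and the hyperplanes correspond to cycles in the Tait graph. For Theorem \ref{thm:count} we follow Jeon and Oh \cite{JO} in applying the Pila--Wilkie theorem to the volume function. The work lies in classifying the algebraic families of solutions to $V_\Gamma(c)=V_{\Gamma'}(c')$, which we do with Ax's theorem.

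The paper is arranged as follows. Section \ref{sec:templates} introduces templates, and Section \ref{sec:mutation} relates their Tait graphs to mutation. Section \ref{sec:packings} discusses circle packings, and Section \ref{sec:surgery} derives a formula for $V_\Gamma$. Section \ref{sec:polyhedra} constructs the polyhedra used for analytic continuation. Theorems \ref{thm:function} and \ref{thm:count} are proved in Sections \ref{sec:function} and \ref{sec:count}. Section \ref{sec:final} contains the proof of Theorem \ref{thm:main}, its corollaries, and some questions.

\section{Twist regions and templates}
\label{sec:templates}

A \emph{twist region} of a link diagram is a maximal chain of bigons, or a crossing that meets no bigon. Collapsing each twist region to a point leads to the following notion.

\begin{defn}[Template]
A \emph{template} $\Gamma$ is a connected $4$-valent graph in $S^2$ with numbered vertices, called \emph{boxes}, and with a pair of opposite corners chosen at each box. For $c\in\ZZ^t$, the link $K_\Gamma(c)$ is obtained by replacing the $j$th box with two strands having $c_j$ right-handed half twists. The strands are placed so that the two chosen corners run along the sides of the twist.
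\end{defn}

Let $Q$ be the dual graph of $\Gamma$. Each face of $Q$ is a quadrilateral containing one box. Color the vertices of $Q$ alternately black and white. Each face then has a black diagonal and a white diagonal. The black diagonals form a plane graph $G$, and the white diagonals form its dual $G^*$. These are the \emph{Tait graphs}. The chosen corners single out one diagonal $d_j$ of the $j$th face, which we call \emph{marked}; the other is $d_j^*$. Thus a template is the same as a quadrangulation $Q$ with a \emph{marking}. Two diagonals are \emph{parallel} if they have the same endpoints.

\begin{defn}[Reduced]
A template, or its marking, is \emph{reduced} if $t\geq2$ and the triangulation $T=Q\cup d_1\cup\dots\cup d_t$ has no loops or multiple edges.
\end{defn}

Suppose that $t\geq2$ and $Q$ has no multiple edges. Then every face of $Q$ has four distinct vertices. Moreover no face of $G$ has two corners at one vertex, so $G$ is $2$-connected and any two of its edges lie on a cycle. The same holds for $G^*$. Cycles are always understood to be simple.

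\begin{lem}
\label{lem:reduce}
For $t\geq2$, all but $O(N^{t-1})$ links in $\LL_t(N)$ have the form $K_\Gamma(c)$, where $\Gamma$ is reduced with $t$ boxes and $\sum|c_j|\leq N$.
\end{lem}

\begin{proof}
Write the link as $K_\Gamma(c)$ with $\sum|c_j|\leq N$, using as few boxes as possible. Only $O(N^{t-1})$ links need fewer than $t$ boxes, so suppose that $t$ are needed. A double edge of $Q$ is a circle meeting the diagram twice, with boxes on both sides. Since the link is hyperbolic, one side is an unknotted arc, and its boxes can be discarded. If two marked diagonals are parallel, flypes move all the twists of one box into the other, and the empty box can be discarded. Both cases contradict minimality.
\end{proof}

We will need to change the marking while keeping $Q$ fixed.

\begin{lem}
\label{lem:markings}
Let $Q$ come from a reduced template. Every diagonal, and every cycle of diagonals of length at least $3$, is contained in a reduced marking of $Q$.
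\end{lem}

\begin{proof}
Say the given diagonals are black. Mark exactly one edge in each class of parallel edges of $G$, including the given ones. In the remaining faces, mark the white diagonal. If two marked white diagonals were parallel, the black diagonals $e,f$ crossing them would form an edge cut of $G$. The marked edge parallel to $e$ would be a third edge of this cut, which is absurd.
\end{proof}

\section{Mutations and Tait graphs}
\label{sec:mutation}

A \emph{Conway sphere} is a sphere meeting a link transversely in four points. A \emph{mutation} removes a ball bounded by such a sphere and replaces it after a half turn that interchanges the four points in pairs.

\begin{thm}[\cite{Ru}]
\label{thm:ruberman}
A mutant of a hyperbolic link is hyperbolic and has the same volume.
\end{thm}

\begin{defn}[Equivalent templates]
\label{def:equiv}
Let $\Gamma$ and $\Gamma'$ be reduced templates with $t$ boxes. Match their diagonals by $d_j\mapsto d_j'$ and $d_j^*\mapsto d_j'^*$. The templates are \emph{equivalent} if a set of diagonals of $Q$ is a cycle exactly when the corresponding set for $Q'$ is a cycle.
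\end{defn}

The next statement is the standard translation of Whitney's theorem into knot theory, as in \cite[Section 4]{Gr}.

\begin{prop}
\label{prop:whitney}
If $\Gamma$ and $\Gamma'$ are equivalent, then $K_\Gamma(c)$ and $K_{\Gamma'}(c)$ are mutants for every $c$.
\end{prop}

\begin{proof}
Any two edges of a Tait graph lie on a cycle. So after exchanging the colors of $Q'$ if necessary, the matching is a cycle-preserving bijection from the edges of $G$ to those of $G'$. By Whitney's theorem \cite{Wh} and its version for plane graphs \cite[Section 4]{Gr}, this bijection is induced by homeomorphisms of $S^2$ and moves of the following kind. Cut out a disc whose boundary meets the graph in two vertices, and replace it after a reflection or half turn preserving this pair of vertices. The boundary of the disc meets the template in four points, and the move is induced by a half turn of a ball, which is a mutation. Similarly, a reflection of $S^2$ is induced by a rotation of $S^3$. These rotations preserve the handedness and the sides of each twist region.
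\end{proof}

\section{Circle packings}
\label{sec:packings}

The \emph{inversive distance} of two discs with centers $z,z'$ and radii $r,r'$ is the M\"obius invariant
\[
I=\frac{|z-z'|^2-r^2-r'^2}{2rr'}.
\]
It equals $1$ for externally tangent discs and exceeds $1$ for disjoint discs. It equals $\cos\alpha$ when the circles cross and the region outside both discs has angle $\alpha$.

Let $\Gamma$ be reduced. A \emph{$Q$-configuration} is a collection of round discs in the sphere, indexed by the vertices of $Q$, in which adjacent discs are externally tangent. We consider configurations up to M\"obius transformations. Write $I_j$ and $I_j^*$ for the inversive distances between the discs at the ends of $d_j$ and $d_j^*$.

By Koebe's theorem there is a circle packing whose nerve is the triangulation $T$. It is infinitesimally rigid with respect to inversive distances \cite[Lemma 4.1]{BBP}. By a count of dimensions, the inversive distances along the edges of $T$ are therefore local coordinates on the space of all collections of discs. So the $Q$-configurations near the Koebe packing are parametrized by $I=(I_1,\dots,I_t)$ near $(1,\dots,1)$. We call them the \emph{local family} of the marking. On this family
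\[
I_j^*=F_j(I_1,\dots,I_t),\qquad F_j(1,\dots,1)\geq1.
\]
The germ $F=(F_1,\dots,F_t)$ comes from the implicit function theorem applied to polynomial equations over $\QQ$. Hence it is an analytic and algebraic function, and its Taylor coefficients are algebraic numbers.

To compare different markings we use a global description. A \emph{$Q$-packing} is a circle packing whose nerve is exactly the plane graph $Q$. Its complement consists of $t$ curvilinear quadrilaterals, the \emph{interstices}. Let $\mu_j$ be the conformal modulus of the family of arcs in the $j$th interstice that join the discs at the ends of $d_j$. Changing the marking replaces some of the $\mu_j$ by $1/\mu_j$.

\begin{thm}[\cite{Br}]
\label{thm:brooks}
The map $\mu=(\mu_1,\dots,\mu_t)$ is a bijection from the set of $Q$-packings to $(0,\infty)^t$, and the packing depends real analytically on $\mu$.
\end{thm}

This is the quasiconformal deformation theory of the group generated by reflections in the circles; see also \cite{Ma}. Analyticity follows from \cite{AB}, since the Beltrami coefficient that stretches each quadrilateral affinely depends analytically on $\mu$.

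Given a partition of $\{1,\dots,t\}$ into two nonempty parts, say that $F$ \emph{splits} if each $F_j$ depends only on the variables in the part containing $j$.

\begin{lem}
\label{lem:change}
Let $\Gamma$ and $\Gamma'$ be reduced templates with $t$ boxes.
\begin{enumerate}
\item Suppose $F=F'$. Then two diagonals of $Q$ are parallel if and only if the corresponding diagonals of $Q'$ are parallel. Thus reduced markings correspond, and $F=F'$ for every pair of corresponding reduced markings.
\item If $F$ splits, then it splits along the same partition for every reduced marking of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a reduced marking. For small $\eta$, let $U_\eta$ be the part of the local family where $1<I_j\leq1+\eta$ for all $j$. Its members are $Q$-packings. On $U_\eta$, the modulus $\mu_j$ is a continuous function of $(I_j,I_j^*)$ that does not depend on the template. Indeed, these two numbers determine the four discs around the interstice. When the circles at the ends of $d_j$ are made concentric, the interstice is the longer of the two gaps between the other two discs.

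This function tends uniformly to infinity as $I_j\to1$, and it is bounded when $I_j=1+\eta$. So all moduli are large on $U_\eta$ when $\eta$ is small. Conversely, by the Poincar\'e--Miranda theorem, each $U_\eta$ contains every $Q$-packing whose moduli are all sufficiently large.

Let $\mathbf I(\mu)=(I_j,I_j^*)_{j\leq t}$ record the inversive distances of the packing with moduli $\mu$. By the above, $F=F'$ if and only if $\mathbf I(\mu)=\mathbf I'(\mu)$ whenever all $\mu_j$ are large. By Theorem \ref{thm:brooks}, this holds if and only if $\mathbf I=\mathbf I'$ everywhere. The last condition does not involve the marking.

In the same way, $F$ splits if and only if each pair $(I_j,I_j^*)$ depends only on the moduli in the part containing $j$. For under either hypothesis, the one-to-one correspondence between $I$ and large $\mu$ is a product over the two parts. This proves (2).

For (1), it remains to show that $\mathbf I$ detects parallel diagonals. Suppose that diagonals $d,e$ have the same inversive distance on all $Q$-packings. Choose a reduced marking containing $d$. The two distances then agree on its local family. At the Koebe packing they equal $1$, so $e$ is parallel to a marked diagonal. The $I_j$ are independent coordinates, so this marked diagonal is $d$. The converse is clear.
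\end{proof}

\section{Dehn surgery and the volume function}
\label{sec:surgery}

Consider a $Q$-configuration with $I_j=\cos\alpha_j$, where $0<\alpha_j<\pi$. Let $A,A'$ be the discs at the ends of $d_j$, and let $B,B'$ be those at the ends of $d_j^*$. Send the two points of $\partial A\cap\partial A'$ to $0$ and $\infty$. The complement of $A\cup A'$ becomes a wedge of angle $\alpha_j$, in which $B$ and $B'$ are inscribed. After scaling, they touch its sides at distances $1$ and $e^{\ell_j}\geq1$ from the origin. We call this the \emph{wedge picture}. A disc touching the sides at distance $r$ has radius $r\tan(\alpha_j/2)$, and its center is at distance $r/\cos(\alpha_j/2)$. This gives
\begin{equation}
\label{eq:length}
\sinh\frac{\ell_j}{2}=\sqrt{\frac{1+I_j^*}{2}}\,\tan\frac{\alpha_j}{2}.
\end{equation}

Substituting $I_j^*=F_j(\cos\alpha_1,\dots,\cos\alpha_t)$ defines a holomorphic function $\ell_j(\alpha)$ near $0\in\CC^t$. It is odd in $\alpha_j$ and even in the other variables, and
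\[
\ell_j(\alpha)=\alpha_j\left(\tau_j+O(|\alpha|^2)\right),\qquad\tau_j\geq1.
\]
Its Taylor coefficients are real algebraic numbers, and $e^{\ell_j}$ is an algebraic function of $e^{i\alpha_1},\dots,e^{i\alpha_t}$.

We use the following formula of Neumann and Zagier. Deform some cusps of a hyperbolic manifold $M$, keeping the others complete. Let $u_j,v_j$ be the complex lengths of a basis for the $j$th cusp, chosen so that the cusp shape $\lim v_j/u_j$ lies in the upper half plane.

\begin{thm}[\cite{NZ}]
\label{thm:NZ}
There is a holomorphic germ $\Phi(u)$ with $\Phi(0)=0$ and $\partial\Phi/\partial u_j=2v_j$. A Dehn filling that corresponds to a small value of $u$ has volume
\[
\vol(M)+\tfrac14\sum_j\Im(u_j\bar v_j)+\tfrac14\Im\Big(\Phi-\sum_ju_jv_j\Big).
\]
\end{thm}

This expression is unchanged when a real multiple of $u_j$ is added to $v_j$.

Write $y_j=1/c_j$. For bounded $\lambda$ and small $y$, the equations
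\begin{equation}
\label{eq:filling}
c_ja_j+i\ell_j(a)=\lambda\qquad(1\leq j\leq t)
\end{equation}
have a unique small solution $a=a(y,\lambda)$. It is holomorphic near $y=0$, since the equations read $a_j=y_j(\lambda-i\ell_j(a))$.

\begin{prop}
\label{prop:volume}
There is a holomorphic germ $W$ with $W(0)=0$ and $\partial W/\partial\alpha_j=\ell_j$. Put
\[
\Psi(y,\lambda)=W(a)-i\sum_j\left(\tfrac12c_ja_j^2-\lambda a_j\right),\qquad a=a(y,\lambda),
\]
and put $\Delta(y)=\Re\Psi(y,2\pi)$ for real $y$. There is a constant $v_\Gamma$ such that, when all $|c_j|$ are large, $K_\Gamma(c)$ is hyperbolic with volume
\[
V_\Gamma(c)=v_\Gamma-\Delta(y).
\]
\end{prop}

\begin{proof}
Encircle each box of $K_\Gamma(c)$ by a crossing circle, and let $M$ be the complement of the resulting fully augmented link. It depends only on $c$ modulo $2$. We recall its geometry, due to Agol and D.~Thurston \cite[Appendix]{La}; see also \cite{Pu}. Take the planes in $\mathbb H^3$ bounded by the circles of the Koebe packing. For each triangle of $T$, take also the plane orthogonal to the three corresponding planes. Together these bound a right-angled ideal polyhedron, with one vertex for each edge of $T$. The manifold $M$ is made of two copies of this polyhedron, doubled along the faces of the first kind. The $j$th crossing circle corresponds to the vertex $d_j$. The four triangular faces of the second kind at this vertex are glued in pairs to form its crossing disc, and the pairing depends on the parity of $c_j$. So $v_\Gamma=\vol(M)$ does not depend on $c$.

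Repeat this construction with the member of the local family having $I_j=\cos\alpha_j$, for small $\alpha_j>0$. In the wedge picture, the two orthogonal planes at $d_j$ are the hemispheres of radii $1$ and $e^{\ell_j}$. Thus the vertex $d_j$ opens into an edge of length $\ell_j$ and dihedral angle $\alpha_j$. The triangular faces at its ends have angles $\alpha_j,0,0$, so the same gluings can be made. We obtain a deformation of $M$ with cone angle $2\alpha_j$ along the $j$th crossing circle. The other cusps stay complete, because their meridians are products of reflections in tangent planes.

The boundary of the $j$th crossing disc has complex length $u_j=2i\alpha_j$. The new edge gives a transverse arc with complex length $v_j=-\ell_j(\alpha)$, where the sign is fixed by $\Im(v_j/u_j)>0$. By the identity theorem, these formulas also describe the deformations with complex $\alpha$. The meridian of the crossing circle is the transverse arc closed up by $c_j/2$ turns around the crossing disc. Hence the filling that gives $K_\Gamma(c)$ is defined by $v_j+c_ju_j/2=2\pi i$, which is \eqref{eq:filling} with $\lambda=2\pi$. The opposite convention for handedness would replace $c$ by $-c$, which does not affect the volume. Thurston's Dehn surgery theorem \cite{Th} shows that $K_\Gamma(c)$ is hyperbolic.

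Theorem \ref{thm:NZ} now provides $W$, with $\Phi=-4iW$, and gives the volume as
\[
v_\Gamma-\Re W(a)-\sum_j\Im a_j\,\Im\ell_j(a).
\]
The real part of \eqref{eq:filling} is $\Im\ell_j=c_j\Re a_j-2\pi$. So this expression equals $v_\Gamma-\Re\Psi(y,2\pi)$.
\end{proof}

We record some properties of $\Psi$. It is holomorphic near $y=0$, and its Taylor coefficients in $y$ are polynomials in $\lambda$ with algebraic coefficients. For real $y$ and $\lambda$ we have $a(-y,\lambda)=-\overline{a(y,\lambda)}$. Therefore
\begin{equation}
\label{eq:even}
2\Delta(y)=\Psi(y,2\pi)+\Psi(-y,2\pi).
\end{equation}
Equation \eqref{eq:filling} says that $a$ is a critical point of the expression defining $\Psi$, so
\begin{equation}
\label{eq:derivative}
\partial\Psi/\partial c_j=a_j^2/2i.
\end{equation}
Substituting $a_j=2\pi/(c_j+i\ell_j/a_j)$ and taking real parts gives
\begin{equation}
\label{eq:monotone}
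\partial\Delta/\partial y_j=y_j\left(4\pi^2\tau_j+O(|y|)\right).
\end{equation}

\section{Constructing ideal polyhedra}
\label{sec:polyhedra}

We now continue the functions $\ell_j$ to large angles. Fix a reduced marking. Let $\Omega$ be the set of $\alpha\in(0,\pi)^t$ such that
\begin{equation}
\label{eq:cycle}
\sum_{d_j\in C}(\pi-\alpha_j)>2\pi
\end{equation}
for every cycle $C$ of marked diagonals. This set is open and convex. It contains all small positive $\alpha$, since marked cycles have length at least $3$.

\begin{thm}[\cite{Ri1,Ri2}]
\label{thm:rivin}
Assign weights in $(0,\pi)$ to the edges of a combinatorial convex polyhedron. They are the exterior dihedral angles of a convex ideal polyhedron of this type if and only if, in the dual graph, the boundary of each face has weight $2\pi$ and every other cycle has weight greater than $2\pi$. The ideal polyhedron is unique up to isometry.
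\end{thm}

The polyhedron depends real analytically on its angles. Indeed, by \cite{Ri1} it is given by the interior maximum of an analytic function with negative definite Hessian, subject to linear constraints in which the angles appear linearly.

\begin{prop}
\label{prop:blowup}
The functions $\ell_j$, restricted to small positive $\alpha$, extend real analytically to $\Omega$. Suppose that $\alpha\in\Omega$ tends to a point of $(0,\pi)^t$ at which \eqref{eq:cycle} becomes an equality for a cycle $C$. Then $\ell_j(\alpha)\to\infty$ for every $d_j\in C$.
\end{prop}

\begin{proof}
Begin with the member of the local family given by a small positive $\alpha$. Its complement consists of curvilinear triangles, one for each triangle of $T$. Let $P(\alpha)$ be the hyperbolic convex hull of their corners. None of the discs contains a corner in its interior. The closed disc circumscribed about a curvilinear triangle contains no corners besides its own three. For the second crossing point of the two overlapping circles, this is visible in the wedge picture. For all other corners it follows by continuity from the Koebe packing. Hence $P(\alpha)$ has one face for each vertex of $T$, and one triangular face for each triangle of $T$.

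Let $E$ be the triangular face between discs $A,A',B$, where $A$ and $A'$ are joined by $d_j$. From the wedge picture, the exterior dihedral angles are
\begin{equation}
\label{eq:angles}
\begin{gathered}
\pi-\alpha_j\ \text{ along }AA',\qquad
\tfrac12(\pi-\alpha_j)\ \text{ along }BE,\\
\tfrac12(\pi+\alpha_j)\ \text{ along }AE\text{ and }A'E.
\end{gathered}
\end{equation}
The faces of the dual graph are the triangles $AA'E$, and one quadrilateral $AEBE'$ for each edge $AB$ of $Q$.

We claim that the weights \eqref{eq:angles} satisfy Rivin's conditions for all $\alpha\in\Omega$. A passage through $E$ has weight $\pi$ if it joins discs of different colors, and weight $\pi+\alpha_j$ otherwise. So the faces have weight $2\pi$. A cycle with at least two such passages has weight at least $2\pi$. Equality forces it to have the form $AEBE'$, and then it bounds a face, because $T$ has no multiple edges. In a cycle with exactly one passage, the passage must preserve color, so it has the form $AEA'$. Either the cycle is $AA'E$, or replacing the passage by the edge $AA'$ gives a marked cycle of smaller weight. A cycle with no passage is a marked cycle. The claim now follows from \eqref{eq:cycle}.

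Thus $P(\alpha)$ exists for all $\alpha\in\Omega$ and varies analytically. At a vertex $AEBE'$, the angles \eqref{eq:angles} force the discs $A$ and $B$ to be tangent. So the wedge picture persists, and it defines the analytic extension $\ell_j>0$.

For the second assertion we use a quantitative form of the total curvature argument of Hodgson and Rivin \cite{HR}. Let $d_j\in C$, and let $E,E'$ now be the triangular faces at the two ends of the edge of $P(\alpha)$ given by $d_j$. In the wedge picture, their vertices are
\[
0,\ e^{\pm i\alpha_j/2}\qquad\text{and}\qquad\infty,\ e^{\ell_j\pm i\alpha_j/2}.
\]
The boundary of $P(\alpha)$ is a cusped hyperbolic surface. The cycle $C$ gives a simple closed curve on it that separates $E$ from $E'$, and so has at least three cusps on each side. Its geodesic representative $\gamma$ crosses exactly the edges belonging to $C$, once each. As a polygon in $\mathbb H^3$, the curve $\gamma$ turns at each vertex by at most the exterior dihedral angle there. Cone $\gamma$ off from one of its vertices by geodesic triangles. The angle sum formula shows that the resulting disc $D\subset P(\alpha)$ satisfies
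\[
\operatorname{area}(D)\leq\sum_{d_k\in C}(\pi-\alpha_k)-2\pi.
\]
The right side tends to $0$. Since $\gamma$ separates $E$ from $E'$, every geodesic segment joining their interiors meets $D$.

Suppose that $\ell_j$ stays bounded along a sequence. After passing to a subsequence, $E$ and $E'$ converge to nondegenerate ideal triangles in distinct planes. Choose a geodesic crossing the interiors of both limit triangles transversely, and a small round disc $D_0$ orthogonal to it. Far along the sequence, every geodesic orthogonal to $D_0$ crosses both $E$ and $E'$, and hence meets $D$. Orthogonal projection to the plane of $D_0$ does not increase area. So $\operatorname{area}(D)\geq\operatorname{area}(D_0)$, a contradiction.
\end{proof}

\section{Templates that share the same volume function}
\label{sec:function}

We first show that the germ $F$ determines the template.

\begin{prop}
\label{prop:rigid}
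Let $\Gamma$ and $\Gamma'$ be reduced templates with $t$ boxes.
\begin{enumerate}
\item If $F=F'$, then $\Gamma$ and $\Gamma'$ are equivalent.
\item The germ $F$ does not split.
\end{enumerate}
\end{prop}

\begin{proof}
Fix any reduced marking of $Q$. Let $C$ be a marked cycle of length $n$ with no marked chord. Put $\pi-\alpha_j=2\pi/n$ on $C$, and give the other $\alpha_j$ a small positive value. At this point $\alpha^C$, inequality \eqref{eq:cycle} becomes an equality for $C$. It holds strictly for every other marked cycle, since such a cycle has at least three edges, at least two of them outside $C$. So near $\alpha^C$, the set $\Omega$ is the half space defined by $C$. Recall also that chordless cycles span the cycle space of a graph over $\ZZ/2$, and that cycles are the minimal nonempty elements of this space.

(1) By Lemma \ref{lem:change}, cycles of length $2$ correspond. The same lemma shows that the corresponding marking of $Q'$ is reduced and has the same germ $F$. By \eqref{eq:length} and analytic continuation, $\ell_j=\ell_j'$ on the convex set $\Omega\cap\Omega'$. If $\Omega'\not\subset\Omega$, there is a point of $\partial\Omega$ in $\Omega'$. There some $\ell_j$ blows up, by Proposition \ref{prop:blowup}, while $\ell_j'$ is continuous. This is impossible, and by symmetry $\Omega=\Omega'$.

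Looking near $\alpha^C$, we see that each chordless marked cycle of $Q$ is a marked cycle of $Q'$, and vice versa. So the two graphs of marked diagonals have the same cycle space, and hence the same cycles. By Lemma \ref{lem:markings}, every cycle of length at least $3$, in either template, is marked for some reduced marking. Thus the templates are equivalent.

(2) Suppose that $F$ splits. Since $G$ is $2$-connected, it has a cycle meeting both parts. If this cycle has length $2$, choose a reduced marking containing one of its edges. For this marking $I_k^*=I_j$ with $j$ and $k$ in different parts, contradicting Lemma \ref{lem:change}(2).

Otherwise, choose a reduced marking containing the cycle. Some chordless marked cycle $C$ must meet both parts, for otherwise the cycle space would be a direct sum over the parts. Choose $d_j,d_k\in C$ in different parts. By Lemma \ref{lem:change}(2) and analytic continuation, $\partial\ell_j/\partial\alpha_k=0$ on $\Omega$. We can approach $\alpha^C$ from inside $\Omega$ by increasing $\alpha_k$ alone. Then $\ell_j$ stays constant, contradicting Proposition \ref{prop:blowup}.
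\end{proof}

\begin{named}{Theorem \ref{thm:function}}
Suppose that reduced templates $\Gamma,\Gamma'$ with $t$ boxes satisfy \eqref{eq:identity}, with rational $p_j\neq0$ and $q_j$. Then all $q_j=0$, we have $p_1=\dots=p_t=\pm1$, and the templates are equivalent. In particular, $K_\Gamma(c)$ and $K_{\Gamma'}(c)$ are mutants for every $c\in\ZZ^t$.
\end{named}

\begin{proof}
Put $y_j'=y_j/(p_j+q_jy_j)$. Letting $y\to0$ gives $v_\Gamma=v_{\Gamma'}$. By \eqref{eq:even}, the identity
\begin{equation}
\label{eq:all}
\Psi(y,\lambda)+\Psi(-y,\lambda)=\Psi'(y',\lambda)+\Psi'(-y',\lambda)
\end{equation}
holds for $\lambda=2\pi$. Each Taylor coefficient in $y$ is a polynomial in $\lambda$ with algebraic coefficients. Since $\pi$ is transcendental, \eqref{eq:all} holds for all $\lambda$.

Let $z_j=1/(c_j+i\tau_j)$. As $\lambda\to0$, we have $a_j=\lambda z_j+O(\lambda^3)$ and $\Psi=\frac i2\lambda^2\sum z_j+O(\lambda^4)$. The coefficient of $\lambda^2$ in \eqref{eq:all} gives
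\[
\sum_j\frac{\tau_j}{c_j^2+\tau_j^2}=\sum_j\frac{\tau_j'}{(p_jc_j+q_j)^2+\tau_j'^2}.
\]
The two sums must agree term by term. Comparing poles gives $q_j=0$ and $\tau_j'=|p_j|\tau_j$. Comparing the behavior at infinity gives $\tau_j'=p_j^2\tau_j$. Hence $p_j=\pm1$.

Next, \eqref{eq:filling} gives $a(sy,\lambda/s)=\lambda y+O(s)$ as $s\to0$. Completing the square, we get
\[
\Psi(sy,\lambda/s)=\frac{i\lambda^2}{2s}\sum_jy_j+W(\lambda y)+O(s).
\]
The first term is odd in $y$, so it cancels on each side of \eqref{eq:all}. Since $W$ and $W'$ are even in each variable, it follows that $W=W'$. Thus $\Psi=\Psi'$, and $F=F'$ by \eqref{eq:length}. Propositions \ref{prop:rigid}(1) and \ref{prop:whitney} show that the templates are equivalent and give mutant links.

Finally, suppose that $S=\{j:p_j=-1\}$ and its complement $R$ are both nonempty. Define the \emph{mixed part} of a function $f$ to be $f(x_S,x_R)-f(x_S,0)-f(0,x_R)$. The mixed part of $W$ is nonzero, by Proposition \ref{prop:rigid}(2). Let $P$ be its lowest homogeneous term, of degree $n$. Since $\Psi$ is a critical value, its mixed part as a function of $y$ is $\lambda^nP(z)+O(\lambda^{n+1})$. Changing the sign of $y_j$ changes $z_j$ to $-\bar z_j$, where $\bar z_j=1/(c_j-i\tau_j)$. So \eqref{eq:all} gives
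\[
P(z_S,z_R)+P(\bar z_S,\bar z_R)=P(\bar z_S,z_R)+P(z_S,\bar z_R).
\]
The functions $1,z_j,z_j^2,\dots,\bar z_j,\bar z_j^2,\dots$ of $c_j$ are linearly independent. Every monomial of $P(z_S,z_R)$ involves unbarred variables from both $S$ and $R$, so it cannot cancel against the other three terms. Thus $P=0$, a contradiction.
\end{proof}

\section{Links that share the same volume}
\label{sec:count}

We need two theorems from Diophantine geometry. The first is the Pila--Wilkie theorem, in the form that keeps track of the algebraic pieces.

\begin{thm}[{\cite{PW}, \cite[Section 5]{BN}}]
\label{thm:PW}
Let $X\subset\RR^n$ be a bounded subanalytic set, and let $\epsilon>0$. There is a constant $C$ such that, for every $N$, the rational points of $X$ of height at most $N$ lie on at most $CN^\epsilon$ irreducible varieties of degree at most $C$. Each of these is the Zariski closure of a connected semialgebraic analytic submanifold of $X$, possibly a point.
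\end{thm}

\begin{thm}[\cite{Ax}]
\label{thm:ax}
Let $f_1,\dots,f_\rho$, with $\rho\geq1$, be analytic functions of one variable that are linearly independent over $\QQ$ modulo constants. Then
\[
\trdeg_\CC\CC(f_1,\dots,f_\rho,e^{if_1},\dots,e^{if_\rho})\geq\rho+1.
\]
\end{thm}

Fix reduced templates $\Gamma,\Gamma'$ with $t$ boxes and a sufficiently small $\delta>0$. Let
\[
X=\{(y,y')\in\RR^{2t}:\ 0<|y_j|,|y_j'|<\delta,\ \ v_\Gamma-\Delta(y)=v_{\Gamma'}-\Delta'(y')\}.
\]
This is a bounded subanalytic set. We continue to write $c_j=1/y_j$ and $c_j'=1/y_j'$. Call two functions \emph{related} if one is obtained from the other by a M\"obius transformation in $\mathrm{PGL}_2(\QQ)$. As in work on unlikely intersections for Dehn fillings, such as \cite{AJ}, the next proof depends on the fact that cusp shapes are not real.

\begin{prop}
\label{prop:ax}
Let $Z\subset X$ be a connected semialgebraic analytic submanifold on which $c_1,\dots,c_t$ are algebraically independent, and so are $c_1',\dots,c_t'$. Then, after renumbering, $c_j'$ is related to $c_j$ on $Z$ for every $j$.
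\end{prop}

\begin{proof}
No two of the $c_j$ are related, so it suffices to show that each $c_j$ is related to some $c_k'$. Choose a semialgebraic analytic arc in $Z$ through a generic point, in a generic direction. All $2t$ coordinates are nonconstant on the arc. Since $\mathrm{PGL}_2(\QQ)$ is countable, two of them are related on the arc only if they are related on $Z$. From now on we regard all functions as functions of a parameter $s$ on this arc. The field $\Bbbk=\CC(c,c')$ has transcendence degree $1$ over $\CC$.

Solve \eqref{eq:filling} with $\lambda=2\pi$ four times: for $\Gamma$ at $c$ and $-c$, and for $\Gamma'$ at $c'$ and $-c'$. This gives $4t$ equations
\begin{equation}
\label{eq:linear}
\gamma_ma_m+b_m=0.
\end{equation}
Here $\gamma_m$ runs over the functions $\pm c_j$ and $\pm c_j'$, and $b_m$ is the corresponding function $i\ell_j(a)-2\pi$. Differentiating the equation of $X$, and using \eqref{eq:even} and \eqref{eq:derivative}, we obtain
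\begin{equation}
\label{eq:quadratic}
\sum_m\sigma_m\,a_m^2\,\frac{d\gamma_m}{dc_1}=0,
\end{equation}
where $\sigma_m$ is $1$ for $\Gamma$ and $-1$ for $\Gamma'$. The derivatives here lie in $\Bbbk$.

Let $U$ be the $\QQ$-span of all the $a_m$ and $b_m$ modulo constants, and write $[f]$ for the class of $f$. Choose functions $f_1,\dots,f_\rho$ among the $a_m,b_m$ that give a basis of $U$.

\emph{Step 1: $\trdeg_\CC\CC(e^{if})\leq\rho/2$.} The curve $(a,b)$ lies in an affine subspace $H\subset\CC^{8t}$ of dimension $\rho$, with coordinates $f$, whose direction is defined over $\QQ$. It also lies on the manifold $\Lambda$ defined by the four systems $b=i\ell(a)-2\pi$. At a point of the curve, the tangent space $T\Lambda$ is given by $db=iB\,da$. Since $\delta$ is small, $B$ is close to a diagonal matrix with entries $\tau_j,\tau_j'$. So $B+\bar B$ is invertible, and $T\Lambda$ meets its complex conjugate only in $0$. Since $TH$ is invariant under conjugation, $\dim(T\Lambda\cap TH)\leq\rho/2$. Thus the equations of $\Lambda$ have rank at least $\rho/2$ on $H$. After exponentiating, these equations are algebraic in the local coordinates $e^{if}$. Step 1 follows from the implicit function theorem.

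\emph{Step 2: a basis for $U$.} Put
\[
\kappa_m(s)=\gamma_m(s)[a_m]+[b_m]\in U\otimes\CC.
\]
Choose a set $J$ of indices such that, for generic $s$, the vectors $\kappa_n(s)$ with $n\in J$ form a basis for the span of all the $\kappa_m(s)$. For generic $s$ and $s'$, the vectors $\kappa_m(s),\kappa_m(s')$ have the same span as $[a_m],[b_m]$. Hence the classes $[a_n],[b_n]$ with $n\in J$ span $U$, and $|J|\geq\rho/2$.

On the other hand, \eqref{eq:linear} is an inhomogeneous linear system for $f$ over $\Bbbk$, of rank $|J|$. Together with Theorem \ref{thm:ax} and Step 1, this gives
\[
\rho+1\ \leq\ \frac\rho2+1+\trdeg_\Bbbk\Bbbk(f)\ \leq\ \frac\rho2+1+\rho-|J|\ \leq\ \rho+1.
\]
So equality holds throughout. It follows that the $[a_n],[b_n]$ with $n\in J$ form a basis of $U$. The $\rho/2$ functions $a_n$ with $n\in J$ generate $\Bbbk(f)$ over $\Bbbk$, so they are algebraically independent over $\Bbbk$.

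\emph{Step 3: separating the variables.} Fix $m$, and fix $n\in J$. Let the components of $[a_m]$ and $[b_m]$ in the plane spanned by $[a_n],[b_n]$ be $(p,q)$ and $(p',q')$. These are rational vectors. The component of $\kappa_m(s)$ in this plane is a multiple of $\kappa_n(s)$, so
\[
p\gamma_m+p'=\gamma_n(q\gamma_m+q').
\]
Both $\gamma_m$ and $\gamma_n$ are nonconstant. So either they are related, or $p=q=p'=q'=0$. Therefore $a_m$ is an affine linear function, over $\Bbbk$, of those $a_n$ with $n\in J$ for which $\gamma_n$ is related to $\gamma_m$. The same is true of $b_m$. If there is no such $n$, then $a_m$ and $b_m$ are constant.

Group the terms of \eqref{eq:quadratic} into classes of related $\gamma_m$. The sums over different classes are polynomials in disjoint sets of algebraically independent variables. Their total is zero, so each of them lies in $\Bbbk$.

Suppose that $c_j$ is related to no $c_k'$. Its class then consists of $c_j$ and $-c_j$. Call the corresponding functions $a_+$ and $a_-$. We have shown that $(a_+-a_-)(a_++a_-)\in\Bbbk$. This product equals $4i\,\partial\Delta/\partial c_j$, which is nonzero by \eqref{eq:monotone}. So both factors are units in a polynomial ring over $\Bbbk$, and $a_\pm\in\Bbbk$. By algebraic independence, neither index belongs to $J$. Then $a_+$ and $b_+$ are constant, and so is $c_j=-b_+/a_+$. This is a contradiction.
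\end{proof}

\begin{named}{Theorem \ref{thm:count}}
For every $N$ there is a set $\mathcal E\subset\ZZ^t$ of size $O(N^{t-1+\epsilon})$ with the following property. If $c,c'\in[-N,N]^t$ are integer vectors outside $\mathcal E$, then $K_\Gamma(c)$ and $K_{\Gamma'}(c')$ are hyperbolic. If their volumes agree, then after renumbering the boxes of $\Gamma'$ there is an identity \eqref{eq:identity} for which $c'_j=p_jc_j+q_j$ for all $j$.
\end{named}

\begin{proof}
Put into $\mathcal E$ the $O(N^{t-1})$ vectors having some $|c_j|\leq1/\delta$. By Proposition \ref{prop:volume}, each remaining pair with equal volumes gives a rational point of $X$ of height at most $N$. Consider the $O(N^\epsilon)$ varieties provided by Theorem \ref{thm:PW}. Suppose that the $c_j$, or the $c_j'$, are algebraically dependent on one of them. They then satisfy a nonzero polynomial equation of bounded degree, which has $O(N^{t-1})$ integer solutions in $[-N,N]^t$. Add these solutions to $\mathcal E$.

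Each remaining variety is the Zariski closure of a manifold $Z$ as in Proposition \ref{prop:ax}. After renumbering, $Z$ is an open piece of a graph $y_j'=h_j(y_j)$, where $h_j\in\mathrm{PGL}_2(\QQ)$. Thus
\begin{equation}
\label{eq:graph}
v_\Gamma-\Delta(y)=v_{\Gamma'}-\Delta'(h(y))
\end{equation}
on an open set. Starting in this set, move $y_1$ monotonically to $0$. Identity \eqref{eq:graph} continues analytically along the way, as long as $|h_1(y_1)|<\delta$. Since $h_1$ has nonzero derivative, \eqref{eq:monotone} shows that $h_1(y_1)$ vanishes exactly when $y_1$ does. It also shows that $\Delta$ decreases, so $\Delta'$ decreases, and so $|h_1(y_1)|$ decreases. Hence we reach $y_1=0$, and $h_1(0)=0$.

Repeating this for the other coordinates, we find that all $h_j(0)=0$ and that \eqref{eq:graph} holds near $y=0$. In the coordinates $c,c'$, the maps $h_j$ are therefore affine with rational coefficients, and \eqref{eq:graph} is an identity \eqref{eq:identity}.
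\end{proof}

\section{Conclusions and further questions}
\label{sec:final}

We can now combine the two theorems.

\begin{named}{Theorem \ref{thm:main}}
Fix $t\geq2$ and $\epsilon>0$. The number of links in $\LL_t(N)$, and the number of knots, both have order $N^t$. All but $O(N^{t-1+\epsilon})$ links $K\in\LL_t(N)$ have the following property: a link $K'\in\LL_t(N)$ has the same volume as $K$ if and only if it is a mutant of $K$.
\end{named}

\begin{proof}
We may assume $\epsilon<1$. Let $\mathcal E$ be the union of the sets from Theorem \ref{thm:count}, over the finitely many pairs of reduced templates with $t$ boxes. Call a link \emph{regular} if it is $K_\Gamma(c)$ for such a template, with $\sum|c_j|\leq N$ and $c\notin\mathcal E$. By Lemma \ref{lem:reduce}, only $O(N^{t-1+\epsilon})$ links in $\LL_t(N)$ are irregular.

Suppose two regular links have the same volume. By Theorems \ref{thm:count} and \ref{thm:function}, after renumbering, their templates are equivalent and $c'=\pm c$. Since $K_\Gamma(-c)$ is the mirror image of $K_\Gamma(c)$, the two links are mutants.

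In particular, only boundedly many regular pairs $(\Gamma,c)$ give any one volume. So only $O(N^{t-1+\epsilon})$ regular links share their volume with an irregular link. Discard these together with the irregular links. If $K$ is one of the remaining links, then every link in $\LL_t(N)$ with the same volume is regular, and hence is a mutant of $K$. The converse is Theorem \ref{thm:ruberman}.

Clearly $|\LL_t(N)|=O(N^t)$. For the lower bound, use the pretzel template if $t\geq3$, and the template of the double twist knots if $t=2$. These templates are reduced, and suitable parities of the $c_j$ give knots. This provides on the order of $N^t$ regular pairs, and each knot arises from boundedly many of them.
\end{proof}

We can also compare links with different numbers of twist regions and of crossings.

\begin{cor}
\label{cor:generic}
There is a set $\mathcal G$ of hyperbolic links such that $|\mathcal G\cap\LL_t(N)|/|\LL_t(N)|\to1$ as $N\to\infty$ for every $t\geq2$, and such that two links in $\mathcal G$ have the same volume if and only if they are mutants.
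\end{cor}

\begin{proof}
Given $c$, put $n=\sum|c_j|$ and $N(c)=k^22^k$, where $2^{k-1}<n\leq2^k$. Let $\mathcal G_t$ consist of the links $K_\Gamma(c)$, with $\Gamma$ reduced with $t$ boxes, that satisfy three conditions: $n$ exceeds a large constant $n_t$, all $|c_j|\geq n/\log n$, and the property in Theorem \ref{thm:main} holds with $N=N(c)$. Summing the exceptions over $k$ shows that $\mathcal G=\bigcup_t\mathcal G_t$ has the required density.

Suppose that $K_\Gamma(c)\in\mathcal G_t$ and $K_{\Gamma'}(c')\in\mathcal G_{t'}$ have the same volume, where $t'\leq t$. If $n'\leq N(c)$, they are mutants. Otherwise all entries of $c$ and $c'$ are large. There are finitely many templates with at most $t$ boxes, so $v_\Gamma=v_{\Gamma'}$ if $n_t$ is large enough. Then $\Delta(y)=\Delta'(y')$, and \eqref{eq:monotone} shows that $\min|c_j'|$ is comparable to $\min|c_j|$. Hence $n'/\log n'=O(n)$. This contradicts $n'>N(c)$ if $n_t$ is large enough.
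\end{proof}

Finally, we return to the growth rate found in \cite{Mi}. Below, ``almost all'' means all but a proportion that tends to $0$ as $N\to\infty$, with $t$ fixed.

\begin{cor}
\label{cor:pretzel}
For $K\in\LL_t(N)$ of volume $v$, let $m(K)$ be the number of links in $\LL_t(N)$ of volume $v$.
\begin{enumerate}
\item Almost all $K\in\LL_t(N)$ satisfy $m(K)\leq C^v\,v^{v/(2\voct)}$, where $C$ is an absolute constant.
\item If $t\geq3$ is odd, then almost all pretzel knots with $t$ positive odd columns and at most $N$ crossings satisfy $m(K)=(t-1)!/2$. For these knots $m(K)\geq C^{-v}\,v^{v/(2\voct)}$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $K=K_\Gamma(c)$ was not discarded in the proof of Theorem \ref{thm:main}. Every link counted by $m(K)$ is then obtained by putting the numbers $c_j$ into the boxes of an equivalent template.

The number of templates with $t$ unnumbered boxes grows at most exponentially \cite{Tu}, so $m(K)\leq C_0^t\,t!$ for an absolute constant $C_0$. By \cite[Proposition 3.1]{FKP1} we have $v_\Gamma\geq2(t-1)\voct$, and almost all $K$ have $v>v_\Gamma-1$. This gives (1).

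In (2), the marked diagonals form a Tait graph that is a cycle of length $t$. So every equivalent template is again the pretzel template, with its columns permuted. We may assume that the $c_j$ are large and distinct. By the classification of Montesinos links \cite[Chapter 12]{BZ}, two orderings give the same knot, up to mirror image, exactly when they differ by a dihedral symmetry. As in \cite{Mi}, this leaves $(t-1)!/2$ knots. The last inequality follows from the bound $v\leq2t\voct$ of \cite[Theorem 9.12]{FKP2}.
\end{proof}

These results leave several questions open. The first is whether the class of competitors can be enlarged. Is almost every link in $\LL_t(N)$ determined by its volume, up to mutation, among all links in $S^3$? A natural step would be to extend Theorem \ref{thm:function} by replacing the second template with an arbitrary cusped manifold. Our proof uses circle packings on both sides and does not apply there.

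The second question concerns uniformity. Our error terms depend on $t$, and they say nothing about links with many short twist regions. Is there still a generic converse to Ruberman's theorem when $t$ is proportional to the number of crossings?

Finally, Millichap \cite{Mi} asks whether $N(v)$ can grow faster than factorially. We have not settled this. Corollary \ref{cor:pretzel} shows that, within $\LL_t(N)$, faster growth could only come from links in the exceptional set.

\end{document}
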